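# Cyclic covers and the smooth topology of algebraic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Friedman and Morgan [4] showed that a Kähler surface which is neither rational nor ruled has a smooth structure that determines its exceptional classes and the canonical class of its minimal model, up to sign. They then asked whether the smooth topology of a complex surface holds any further information. For a simply connected surface $X$, two classical problems test this question.

(a) Is $X$ *almost completely decomposable*, that is, is $X\#\mathbb P^2$ diffeomorphic to some $a\mathbb P^2\#b\overline{\mathbb P}{}^2$? This is the conjecture of Mandelbaum and Moishezon.

(b) Does $X$ have a *perfect Morse function*, that is, a handle decomposition with no 1-handles and no 3-handles? This is the case of complex surfaces in [11, Problem 4.18].

Property (a) is known for complete intersections, for elliptic surfaces, and for cyclic covers with sufficiently ample branch curve [14], [16], [17]. Property (b) is known for hypersurfaces and related surfaces [8], [15], and for various elliptic surfaces [9], [1].

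Surfaces of nonnegative index are the natural place to look for counterexamples. Suppose that $b_2^-(X)>1$ and that $X$ has a nonzero Seiberg–Witten invariant for the *opposite* orientation. Then (a) fails by the blowup formula. A mod 2 version of the same hypothesis obstructs (b), under congruence conditions on $b_2^\pm$ [23]. For surfaces of general type the hypothesis forces $c_1^2\ge 2c_2$ [12], [13]. Simply connected surfaces with $c_1^2>2c_2$ exist [18], [20], but to my knowledge neither (a) nor (b) has been proved for any minimal one.

We prove both properties for all high cyclic base changes of an arbitrary pencil. Given a fibration $f\colon X\to\mathbb P^1$ with $0$ and $\infty$ regular values, let $X_d$ be its pullback by $t\mapsto t^d$.

**Theorem 1.1.** *Let $X$ be a closed simply connected 4-manifold, and let $f\colon X\to\mathbb P^1$ be a Lefschetz fibration of genus $g\ge1$ with a section of square $-1$. Then $X_d$ is almost completely decomposable for all sufficiently large $d$.*

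**Theorem 1.2.** *Under the same hypotheses, $X_d$ has a perfect Morse function for all sufficiently large $d$.*

There is no assumption on the monodromy group or on the positivity of the pencil. Lefschetz pencils exist on projective surfaces and on symplectic 4-manifolds [3], so we obtain:

**Corollary 1.3.** *Every simply connected projective surface, and every closed simply connected symplectic 4-manifold, has a blowup with a simply connected cyclic cover, branched along two disjoint smooth fibers, which satisfies* (a) *and* (b).

The theorems allow pencils of small genus, and for these base change hardly alters the ratio of the Chern numbers. This lets us approach the Bogomolov–Miyaoka–Yau line.

**Theorem 1.4.** *The ratios $c_1^2/c_2$ of simply connected minimal surfaces of general type satisfying both* (a) *and* (b) *are dense in $[1,3]$.*

Thus no bound on the Chern ratio stronger than $c_1^2\le 3c_2$ follows from either property. By Wall's theorem [21], any isometry between the intersection forms of two of these surfaces is induced by a diffeomorphism after adding a single $\mathbb P^2$.

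These results fall short of answering the question of Friedman and Morgan. They also leave (a) and (b) open in general, since they give no information when $d=1$.

## 2. Lefschetz fibrations and base change.

The material in this section is standard or close to it; see [7, Chapter 8]. Lefschetz fibrations have connected fibers and orientation-preserving local models $z_1z_2$ at their critical points.

Let $f\colon X\to \mathbb P^1$ be as in (1.1), with section $E$. Remove tubular neighborhoods of $E$ and of the fiber over $\infty$. What remains is a Lefschetz fibration $W$ over a disk, whose fiber $F^\circ$ has genus $g$ and one boundary component $\delta$. It is obtained from $F^\circ\times D^2$ by attaching 2-handles along the vanishing cycles $\gamma_1,\dots,\gamma_r$. These lie on successive pages and have framing $-1$ relative to the page. Since $E^2=-1$, the product of the corresponding Dehn twists is the twist about $\delta$. In particular $r\ge1$.

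Choose the vanishing paths to start at $0$ and otherwise to avoid an arc from $0$ to $\infty$. The preimage of this arc cuts the base of $X_d$ into $d$ sectors. Hence the vanishing cycles of $X_d$ are $\gamma_1,\dots,\gamma_r$ repeated $d$ times, and $X_d$ is a fiber sum of $X_{d-1}$ and $X$. We write $W_k$ for $F^\circ\times D^2$ with 2-handles attached along $k$ repetitions of $\gamma_1,\dots,\gamma_r$. Thus $W_1=W$.

**Lemma 2.1.** *The manifolds $W$ and $X_d$ are simply connected.*

*Proof.* The group $\Gamma=\pi_1(W)$ is the quotient of $\pi_1(F^\circ)$ by the normal closure of the $\gamma_i$. Take the base point on $\delta$. The twist about each $\gamma_i$ induces the identity on $\Gamma$. So does their product, which acts as conjugation by $\delta^{\pm1}$. Thus $\delta$ is central in $\Gamma$.

Since $f$ has a section, $\Gamma/\langle\delta\rangle=\pi_1(X)=1$. Hence $\Gamma$ is cyclic and generated by $\delta$. But $\delta$ is a product of commutators, so $\Gamma=1$. The fibration $X_d$ has a section and the same set of vanishing cycles, so $\pi_1(X_d)=1$. $\square$

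The algebraic pencils of Section 5 will not be Lefschetz pencils. The next lemma allows us to use them.

**Lemma 2.2.** *Let $Y$ be a normal projective surface with only cyclic quotient singularities, and let $\rho\colon X\to Y$ be its minimal resolution. Let $f\colon Y\to\mathbb P^1$ be a morphism with reduced connected fibers, smooth over $0$ and $\infty$, and with a section $E$ in the smooth locus of $Y$. Then $X$ has a smooth Lefschetz fibration $f'$ with the same regular fiber and with section $E$, such that for every $d$ the base changes of $f'$ and $f\rho$ are diffeomorphic.*

*Proof.* Since the fibers are reduced, $f$ is a submersion of smooth manifolds away from a finite set $\Sigma$, which is disjoint from $E$. Near $y\in\Sigma$, embed $Y$ in $\mathbb C^m$ and extend $f$ holomorphically. Choose a small ball $B$ about $y$ whose boundary is transverse to the fiber through $y$. Then choose a small disk $\Delta$ about $f(y)$ such that all fibers over $\Delta$ are transverse to $\partial B$. We may assume that $U=Y\cap B\cap f^{-1}(\Delta)$ meets $\Sigma$ only in $y$.

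The germ $(Y,y)$ has a smoothing $Y_s\subset\mathbb C^m$ admitting a simultaneous minimal resolution. If $y$ is smooth, take the trivial family. Otherwise take a general curve in the Artin component, after base change [2], [19]. For small $s\ne0$ and a small general linear form $\ell$, the function $f+\ell$ has only nondegenerate critical points on
$$U_s=Y_s\cap B\cap(f+\ell)^{-1}(\Delta).$$

Ehresmann's theorem, applied to the simultaneous resolution, gives a diffeomorphism $\rho^{-1}(U)\to U_s$. The map $f$ is a submersion near $\partial U$, and so is its restriction to $U\cap\partial B$. We may therefore choose the diffeomorphism to carry $f\rho$ to $f+\ell$ near the boundary. Use it to replace $f\rho$ by $f+\ell$ on $\rho^{-1}(U)$, and do the same at each point of $\Sigma$. This defines $f'$.

The maps $f'$ and $f\rho$ agree near the fibers over $0$ and $\infty$. On the complement of these fibers they are homotopic as maps to $\mathbb C^*$. They therefore define the same cyclic branched covers of $X$. $\square$

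**Lemma 2.3.** *Let $X$ be a projective surface of nonnegative Kodaira dimension, with a holomorphic fibration of genus $g$ over $\mathbb P^1$ whose fibers contain no $(-1)$-curves. Then $X_d$ is minimal for $d\ge2$, and*
$$c_1^2(X_d)=d\,c_1^2(X)+8(d-1)(g-1),\qquad c_2(X_d)=d\,c_2(X)+4(d-1)(g-1).$$

*Proof.* Let $\pi\colon X_d\to X$ be the covering map and let $F$ be a fiber of $X_d$. Then $K_{X_d}=\pi^*K_X+(2d-2)F$, which gives the first formula. The second follows from the additivity of the Euler characteristic.

Let $C\subset X_d$ be an irreducible curve. Unless $\pi(C)$ is a $(-1)$-curve, we have $\pi^*K_X\cdot C\ge0$, and so $K_{X_d}\cdot C\ge0$. If $\pi(C)$ is a $(-1)$-curve, then $F\cdot C\ge1$ by hypothesis, and $K_{X_d}\cdot C\ge-d+(2d-2)\ge0$. $\square$

## 3. Connected sum with the projective plane.

Write $P=\mathbb P^2\#\overline{\mathbb P}{}^2$. The following lemma is a form of Mandelbaum's theorem on irrational connected sums [14]; see also [6]. We include the proof.

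**Lemma 3.1.** *Let $M$ be a fiber sum of closed simply connected 4-manifolds $M_1$ and $M_2$ along a surface $F$ of genus $g\ge1$ and square zero. Suppose that $M_2$ contains a sphere $E$ of square $-1$ meeting $F$ transversally in one point. Then*
$$M\#\mathbb P^2\cong M_1\#M_2\#\mathbb P^2\#(2g-1)P.$$

*Proof.* Attach $F\times D^2\times I$ to $(M_1\sqcup M_2)\times I$ along its two ends. This gives a cobordism from $M_1\sqcup M_2$ to $M$. Decompose $F$ into one 0-handle, $2g$ 1-handles and one 2-handle, with the point $E\cap F$ inside the 2-handle. The cobordism then has one 1-handle, $2g$ 2-handles and one 3-handle.

Let $Z$ be the level just below the 3-handle. It is obtained from $M_1\#M_2$ by surgery on $2g$ circles disjoint from $E$. The attaching sphere $\Sigma\subset Z$ of the 3-handle has square zero and meets $E$ transversally in one point.

A regular neighborhood of $\Sigma\cup E$ is $P$ minus a ball, with $E$ as its exceptional curve. Surgery on $\Sigma$ replaces this neighborhood by a ball. Thus $Z\cong M\#P$, and blowing down $E$ in $Z$ gives $M\#\mathbb P^2$.

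On the other hand, let $M_2'$ be the blowdown of $M_2$ along $E$. The blowdown of $Z$ is obtained from the simply connected manifold $M_1\#M_2'$ by surgery on $2g$ circles. It is therefore the connected sum of $M_1\#M_2'$ with $2g$ sphere bundles over $S^2$.

This manifold is not spin, so either $M_1\#M_2'$ is not spin or one of the bundles is $P$. For a simply connected manifold $N$ which is not spin, $N\#(S^2\times S^2)\cong N\#P$ [7, Proposition 5.2.4]. Hence in either case
$$M\#\mathbb P^2\cong M_1\#M_2'\#2gP.$$
Since $M_2'\#\overline{\mathbb P}{}^2=M_2$, this is the assertion. $\square$

*Proof of Theorem 1.1.* By (2.1) we may apply (3.1) with $M_1=X_{d-1}$ and $M_2=X$. Induction on $d$ gives
$$X_d\#\mathbb P^2\cong dX\ \#\ \mathbb P^2\ \#\ (d-1)(2g-1)P.$$

By the classification of odd indefinite forms and Wall's theorem [22], there is a $k$ such that $X\#kP\cong a\mathbb P^2\#b\overline{\mathbb P}{}^2$. Necessarily $a,b\ge k$, so the right side again has $kP$ as a summand. As in [16], we can therefore reuse the same $k$ copies of $P$ to decompose the $d$ copies of $X$ one after another. The theorem follows whenever $(d-1)(2g-1)\ge k$. $\square$

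## 4. Cancellation of handles.

It is well known that a blowup allows one to change a crossing in a Kirby diagram. A minimal surface of general type has no exceptional spheres, but a pair of $(-2)$-spheres meeting once will serve the same purpose.

Let $Q$ be the plumbing of two such spheres. Thus $Q$ is the 4-ball with two 2-handles attached along a Hopf link. Call a compact 4-manifold *elementary* if it is built from one 0-handle and some 2-handles.

**Lemma 4.1.** *Let $V$ be a simply connected 4-manifold built from one 0-handle, 1-handles and 2-handles. Then the boundary connected sum $V\natural mQ$ is elementary for all sufficiently large $m$.*

*Proof.* Suppose that $V$ has $h$ 1-handles. All the 2-handles of $V\natural mQ$ are attached along a link in $\#h(S^1\times S^2)$. This link consists of the attaching circles of $V$ together with $m$ Hopf links in disjoint small balls. Let $z_1\cup\dots\cup z_h$ be a link such that $z_i$ meets the belt sphere of the $i$-th 1-handle transversally once and misses the other belt spheres.

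Choose one component $u_i$ from each of the first $h$ Hopf links. Since $\pi_1(V)=1$, the class of $z_i$ is a product of conjugates of the attaching circles of $V$ and their inverses. By sliding $u_i$ over the 2-handles of $V$, we can therefore make it freely homotopic to $z_i$. A generic homotopy then changes $u=u_1\cup\dots\cup u_h$ into $z_1\cup\dots\cup z_h$ by isotopies and a finite number $c$ of crossing changes. Nothing so far involves the remaining Hopf links, so $c$ is independent of $m$. Assume that $m\ge h+c$.

We realize each isotopy of $u$ by an ambient isotopy, carrying all other attaching circles along. To realize a crossing change, move the ball containing an unused Hopf link next to the crossing. Slide one of the two strands over one component of this Hopf link, and the other strand over the other component, using short bands.

The two pushoffs used in these slides form a Hopf link. The effect on the sublink $u$ is therefore to insert a clasp between the two strands. Either sign of clasp can be obtained by the choice of bands, so we obtain the required crossing change. The components of the used Hopf link now link $u$, and the framings of $u$ may have changed. Neither fact matters. The unused Hopf links remain in small balls disjoint from all other components.

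After $c$ such steps we have $u_i=z_i$ for all $i$. These $h$ 2-handles cancel the 1-handles. $\square$

**Lemma 4.2.** *If $k\ge3m+1$, then $W_k$ is obtained from $W\natural mQ$ by attaching 2-handles.*

*Proof.* A Hurwitz move carries a vanishing cycle, unchanged, past its left neighbor, at the cost of applying a Dehn twist to that neighbor. It does not change the total space. Move one copy of $\gamma_1$ to the left from each of the last $k-1$ blocks. We obtain a sequence of vanishing cycles for $W_k$ which begins with $\gamma_1,\dots,\gamma_r$ and continues with $3m$ copies of $\gamma_1$.

Group these copies into $m$ consecutive triples. Each triple $a_1,a_2,a_3$ consists of parallel circles in a solid torus, each with framing $-1$ relative to the product framing. The $m$ solid tori are disjoint from one another and from the first $r$ attaching circles.

Subtract $a_2$ from $a_3$ by a handle slide. This makes $a_3$ a meridian of $a_2$ with framing $-2$. Next subtract $a_1$ from $a_2$. This makes $a_2$ a meridian of $a_1$ with framing $-2$, while $a_3$ remains a meridian of $a_2$. If we omit $a_1$, the circles $a_2$ and $a_3$ form a Hopf link in a ball.

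Thus $F^\circ\times D^2$, the first $r$ 2-handles and these $m$ pairs of 2-handles make up $W\natural mQ$. All the omitted handles have index two. $\square$

*Proof of Theorem 1.2.* The manifold $W$ has one 0-handle, $2g$ 1-handles and $r$ 2-handles, and it is simply connected by (2.1). By (4.1) and (4.2), there is a $k_0$ such that $W_k$ is elementary for all $k\ge k_0$.

Let $d\ge2k_0$. Divide the base of $X_d$ into two disks $\Delta_1$ and $\Delta_2$, containing the critical values of $k_0$ and of $d-k_0$ consecutive sectors respectively. Let $\nu$ be a tubular neighborhood of the pulled back section. Then $X_d=V_1\cup V_2$, where
$$V_1=W_{k_0},\qquad V_2=W_{d-k_0}\cup\nu|_{\Delta_2}\cup\nu|_{\Delta_1}.$$

Here $\nu|_{\Delta_2}=\Delta_2\times D^2$ is attached along $\Delta_2\times\partial D^2$. After that, $\nu|_{\Delta_1}=\Delta_1\times D^2$ is attached along $\partial\Delta_1\times D^2$. Both are 2-handles, so $V_1$ and $V_2$ are elementary. Turning $V_2$ upside down gives a decomposition of $X_d$ with handles of index $0$, $2$ and $4$ only. $\square$

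## 5. The case of positive index.

To prove Theorem 1.4 we need simply connected surfaces with $c_1^2/c_2$ close to $3$, carrying pencils whose genus is small compared with $c_2$. We use Hirzebruch's arrangement of elliptic curves [10]. The idea of passing to a rational quotient and adding a general rational curve to the branch locus is due to Roulleau and Urzúa [20]. We give a version of their construction in which the pencils have reduced members, as (2.2) requires.

**The arrangement.** Let $\zeta=e^{2\pi i/3}$, $C=\mathbb C/\mathbb Z[\zeta]$ and $T=C\times C$. The group $\mu_3$ acts on $T$ by scalars, with nine fixed points. Let $\tilde T$ be the blowup of $T$ at these points, with total exceptional divisor $R$. Then $H=\tilde T/\mu_3$ is smooth.

The surface $H$ has no holomorphic 1-forms. The pullback of $K_H$ to $\tilde T$ is $R-2R=-R$, so the plurigenera of $H$ vanish. By Castelnuovo's criterion $H$ is rational. In particular it has a base point free linear system whose general member is a smooth rational curve of positive square. Fix such a system.

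Any two of the four homomorphisms
$$x,\qquad y,\qquad x-y,\qquad x+\zeta y$$
from $T$ to $C$ define an isomorphism $T\to C\times C$, because their determinant is a unit of $\mathbb Z[\zeta]$. For $n$ prime to $3$, take the preimages of the $n$-torsion subgroup $C[n]$ under these four maps. They are smooth $\mu_3$-invariant curves. Any two of them meet exactly in $T[n]$, and there transversally. The origin is the only fixed point of $\mu_3$ in $T[n]$.

Let $D_1,\dots,D_4\subset H$ be the images of their proper transforms in $\tilde T$. Each $D_i$ is smooth, and the only singularities of $D=\sum D_i$ are
$$N=(n^4-1)/3$$
ordinary quadruple points. Each $D_i$ is the disjoint union of $(n^2-1)/3$ smooth fibers of an elliptic fibration on $H$ and one rational curve. Neither the fibration nor the rational curve depends on $n$. Hence $D_i^2$ and the Euler characteristic $e(D_i)$ are independent of $n$.

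**The cover.** Fix an odd prime $p$. In what follows, the implied constants may depend on $p$ but not on $n$.

Let $L$ be a general member of our system of rational curves. Let $G$ be a general member of a very ample system, chosen so that
$$D_1+D_2-D_3-D_4+L+G$$
is divisible by $p$ in $\operatorname{Pic}H$. Since $\operatorname{Pic}H/p\operatorname{Pic}H$ is finite, we can take the class of $G$ from a finite list independent of $n$. Choose a rational function $h$ whose divisor is congruent to the displayed one modulo $p$.

Let $H'\to H$ be the blowup of the quadruple points. Let $B$ be the proper transform of $D+L+G$. It is a normal crossing curve with $O(n^2)$ nodes. The order of $h$ along each exceptional curve is congruent to $1+1-1-1=0$ modulo $p$.

Let $Y$ be the normalization of $H'$ in $\mathbb C(H)(h^{1/p})$. Then $Y\to H'$ is totally ramified over $B$ and unramified elsewhere. The singularities of $Y$ are cyclic quotient singularities lying over the nodes of $B$. Let $S\to Y$ be the minimal resolution.

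**Proposition 5.1.** *The surface $S$ is simply connected, and*
$$c_2(S)=pN+O(n^2),\qquad c_1^2(S)=\Big(3-\frac4{p^2}\Big)pN+O(n^2).$$
*In particular $S$ is of general type for large $n$.*

*Proof.* The preimage of $L$ in $S$ is a smooth rational curve with chains of rational curves attached, each at one point. It is therefore simply connected. It is also the preimage of a hyperplane under the morphism from $S$ to projective space defined by $|L|$, whose image is a surface. By [5, Theorem 2.1], the fundamental group of such a preimage maps onto $\pi_1(S)$. Thus $\pi_1(S)=1$.

Put $a=1-1/p$. Resolving one singular point changes the Chern numbers by a bounded amount. Hence
$$c_2(S)=p\,e(H')-(p-1)e(B)+O(n^2),\qquad c_1^2(S)=p(K_{H'}+aB)^2+O(n^2).$$
Since $e(H')=N+O(1)$ and $e(B)=O(n^2)$, the first estimate follows.

The proper transforms $D_i'$ are pairwise disjoint, with $(D_i')^2=-N+O(1)$. By adjunction $K_{H'}\cdot D_i'=N+O(1)$. Also $K_{H'}^2=-N+O(1)$, and all terms involving $L+G$ are $O(n^2)$. Therefore
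$$(K_{H'}+aB)^2=(-1+8a-4a^2)N+O(n^2),$$
and $-1+8a-4a^2=3-4/p^2$. Finally, a surface with $c_1^2>9$ is of general type. $\square$

**The pencil.** Fix a very ample divisor $A$ on $H$, and take a general pencil in $|kA|$ with $k\ge3$. Assume that $k$ is large enough that its members have arithmetic genus at least two. It is a Lefschetz pencil, so every member is reduced and has at most one node.

Every member is also irreducible. Otherwise it would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_i^2=kA\cdot C_i-1\ge2$, contrary to the Hodge index theorem. Thus every member has positive geometric genus.

Since the pencil is general, its base points lie off $D+L+G$, no member is a component of $D+L+G$, and no member is singular at a quadruple point. The pullback of the pencil to $Y$ therefore has reduced members and
$$b=pk^2A^2$$
simple base points. Let $X$ be the blowup of $S$ at these points. We obtain a fibration $X\to\mathbb P^1$ with sections of square $-1$, and hence with connected fibers.

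There are three kinds of components of fibers:

- A curve dominating a member of the pencil on $H$ has positive geometric genus.
- The curve over an exceptional curve of $H'\to H$ is a $p$-fold cover of $\mathbb P^1$, totally ramified at four points, and so has genus $p-1$.
- An exceptional curve of $S\to Y$ has square at most $-2$.

Hence no fiber contains a $(-1)$-curve.

*Proof of Theorem 1.4.* Take $n$ large. By (5.1) and (2.2), Theorems 1.1 and 1.2 apply to the holomorphic base changes $X_d$. Together with (2.1) and (2.3), they show that for large $d$ the surface $X_d$ is simply connected, minimal and of general type, and satisfies (a) and (b).

Let $F$ be a general member of the pencil on $S$, and let $g$ be its genus. Then
$$2g-2=b+K_S\cdot F,\qquad c_1^2(X)=c_1^2(S)-b,\qquad c_2(X)=c_2(S)+b.$$
By (2.3),
$$\lim_{d\to\infty}\frac{c_1^2(X_d)}{c_2(X_d)}=\frac{c_1^2(S)+3b+4K_S\cdot F}{c_2(S)+3b+2K_S\cdot F}.$$

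There is a constant $\lambda>0$ such that $A\cdot D=\lambda n^2+O(1)$. Hence
$$K_S\cdot F=pkA\cdot\big(K_H+a(D+L+G)\big)=pk\big(a\lambda n^2+O(1)\big).$$

Fix $t>0$, put $k=\lfloor tn^2\rfloor$, and let $n\to\infty$. By (5.1), the limiting ratio above tends to
$$s_p(t)=\frac{3-4p^{-2}+9A^2t^2+12a\lambda t}{1+9A^2t^2+6a\lambda t}.$$
This function is continuous. It tends to $3-4p^{-2}$ as $t\to0$ and to $1$ as $t\to\infty$. The closure of the set of ratios in question therefore contains $[1,3-4p^{-2}]$ for every odd prime $p$, and hence contains $[1,3]$. $\square$

## 6. Some open questions.

**The degree of the cover.** In Theorem 1.1, the required degree is controlled by the number of stabilizations needed to decompose $X$. In Theorem 1.2, it is controlled by the genus and the number of crossing changes in Lemma 4.1. Is there a degree which works for all pencils? Does $d=2$ suffice?

**Surfaces without spheres.** The proof of Theorem 1.2 depends on the $(-2)$-spheres which base change creates. Does every simply connected surface of general type contain a homologically essential smoothly embedded sphere? If so, and if $b_2^->1$, its Seiberg–Witten invariants for the opposite orientation would vanish.

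**The questions of Friedman and Morgan.** Suppose that two of the surfaces in Theorem 1.4 are related by an isometry of intersection forms which preserves the canonical class. Are they already diffeomorphic, before adding $\mathbb P^2$? Does the image of the diffeomorphism group of such a surface have finite index in the stabilizer of $\pm K$?
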